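\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}

\begin{document}
\title[Lieb--Thirring type inequalities on Banach spaces]{Sharp Lieb--Thirring type inequalities for compactly perturbed operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponents in the eigenvalue bounds of Demuth, Hanauska, Hansmann and Katriel (J.\ Funct.\ Anal.\ 2015) and of Hansmann for a compact perturbation $A+K$ of a bounded operator on a Banach space. If the approximation numbers of $K$ are $p$-summable, the optimal summability exponent of $(|\lambda|-\|A\|)_+$ is $\max\{p,1+p/2\}$, and it is attained unless $p=2$. If the entropy numbers are $O(k^{-1/p})$, it is $p+1$ for $p\geq1$ and $2/(2-p)$ for $p<1$. For nuclear $K$ the exponent $2$ has to be corrected by a weight, and a non-increasing weight is admissible exactly when it is integrable.
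\end{abstract}

\maketitle

\section{Introduction}
Lieb--Thirring type inequalities control the eigenvalues created by a perturbation in terms of its size. Their abstract form is well understood in Hilbert spaces, but in Banach spaces the correct exponents have remained unknown.

Throughout, $X$ is a complex Banach space, $A$ is a bounded and $K$ a compact operator on $X$. Let $\Lambda=(\lm_1,\lm_2,\dots)$ list the eigenvalues of $A+K$ with $|\lm|>\|A\|$, by non-increasing modulus and with algebraic multiplicity. We write
\[
\delta(\lm)=|\lm|-\|A\|,\qquad n(s)=\#\{\lm\in\Lambda:|\lm|>s\}\quad(s>\|A\|).
\]
The approximation numbers and the Weyl numbers of $K$ are
\begin{align*}
a_k(K)&=\inf\{\|K-R\|:\operatorname{rank}R<k\},\\
x_k(K)&=\sup\{a_k(KS):\|S:\ell^2\to X\|\leq1\}\leq a_k(K).
\end{align*}
The entropy number $e_k(K)$ is the infimum of all $\eps$ such that $2^{k-1}$ balls of radius $\eps$ cover the image of the unit ball under $K$. We set $\|K\|_{p,\infty}=\sup_kk^{1/p}e_k(K)$.

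If $X$ is a Hilbert space and $p\geq1$, then by \cite{H11}
\begin{equation}\label{eq:hilbert}
\sum_{\lm\in\Lambda}\delta(\lm)^p\leq\sum_ka_k(K)^p.
\end{equation}
For $A=0$ this holds, up to a constant, in every Banach space and for every $p>0$, also with Weyl numbers \cite{Koenig,Pietsch}. For general $X$ and $A$, Demuth, Hanauska, Hansmann and Katriel \cite{DHHK} obtained
\begin{equation}\label{eq:DHHK}
n(s)\leq C_p\,\frac{s}{(s-\|A\|)^{p+1}}\sum_ka_k(K)^p,
\end{equation}
so that $\sum\delta(\lm)^q<\infty$ for $q>p+1$. They also found a rank one perturbation of the shift on $\ell^1$ with $\sum\delta(\lm)=\infty$. Hence the optimal exponent lies between $\max\{1,p\}$ and $p+1$, and the sharpness of \eqref{eq:DHHK} was left open in \cite[Section 5]{DHHK}.

Hansmann \cite{H16} extended \eqref{eq:DHHK} to other ideals, including Weyl number ideals and, with $p=2$, nuclear operators. In \cite{H17} he replaced the sum in \eqref{eq:DHHK} by $\|K\|_{p,\infty}^p$, which is finite for a larger class of operators. There he asked whether the index $p+1$ is optimal for this class, and whether $\delta(\lm_n)=O(1/n)$ for every $K$ of finite rank. We answer all three questions.

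Our approach is taken from B\"ogli's work \cite{Boegli} on Schr\"odinger operators with complex potentials. Refining \cite{DHK}, she integrates the one-parameter family of sector bounds of \cite{FLLS} against an optimal weight. She then proves optimality with examples that saturate this family at many scales simultaneously. We use discs in place of sectors. The family \eqref{eq:DHHK} loses too much for this purpose, so the first task is to find the right one. We obtain it by compressing $A+K$ to a Euclidean space.

Theorem \ref{thm:main} lowers the exponent $p+1$ to $\max\{p,1+p/2\}$ for $p\neq2$. In particular, for $p>2$ the Hilbert space inequality \eqref{eq:hilbert} holds in all Banach spaces up to a constant. Theorem \ref{thm:dini} treats nuclear perturbations, with exponent $2$ and an integrable weight. Theorem \ref{thm:sharp} shows that both results are sharp on $\ell^1$ and that $p=2$ is a true exception. By Theorem \ref{thm:entropy}, entropy numbers behave differently: the index $p+1$ is optimal precisely when $p\geq1$. Theorem \ref{thm:rankone} gives a negative answer to the finite rank question. Section \ref{sec:ex} applies the results to some concrete perturbations.

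We do not consider eigenvalues inside the disc of radius $\|A\|$. Bounds for these depend on the resolvent of $A$, see \cite{DH,DHHK,H16}.

\section{New inequalities and their sharpness}

We begin with the upper bounds. Constants $C$ depend only on $p$ and may change from line to line.

\begin{theorem}\label{thm:main}
Let $p>0$, $p\neq2$, and $q=\max\{p,1+p/2\}$. There is $C_p>0$ such that, for all $X$, $A$ and $K$,
\begin{equation}\label{eq:main}
\sum_{\lm\in\Lambda}\frac{\delta(\lm)^q}{|\lm|^{q-p}}\leq C_p\sum_kx_k(K)^p.
\end{equation}
\end{theorem}

Since $\Lambda$ is bounded, $(a_k(K))\in\ell^p$ thus implies $\sum\delta(\lm)^q<\infty$. For $p=2$ the same follows for every $q>2$.

Recall that the $2$-summing norm $\pi_2(T)$ is the least $c$ with $\sum\|T\xi_j\|^2\leq c^2\sup_{\|\phi\|\leq1}\sum|\phi(\xi_j)|^2$ for all finite families $(\xi_j)$. It is an ideal norm, and lies between the operator norm and the nuclear norm. We use two classical facts about an $n$-dimensional subspace $E\subset X$, see \cite[Chapters 2 and 4]{DJT} and \cite{Koenig}. Here $\C^n$ is Euclidean.
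\begin{enumerate}
\item[(a)] We have $\pi_2(I_E)=\sqrt n$. There are $J:\C^n\to X$ and $P:X\to\C^n$ with $J(\C^n)=E$, $PJ=I$, $\|J\|\leq1$ and $\pi_2(P)\leq\sqrt n$.
\item[(b)] The eigenvalues of any $T:E\to E$ satisfy $\sum|\lm_j(T)|^2\leq\pi_2(T)^2$.
\end{enumerate}
The operators in (a) come from Pietsch's factorisation of $I_E$ and the extension theorem for $2$-summing operators, as in the usual proof of the Kadec--Snobar theorem.

\begin{lemma}\label{lem}
Let $s>\|A\|$, $t=1-\|A\|/s$ and $1\leq n\leq n(s)$. Then
\begin{align}
nt&\leq8\sum_{k=1}^n\log\Big(1+2\sqrt{\frac nk}\,\frac{x_k(K)}s\Big),\label{eq:weyl}\\
nt&\leq4\sum_{k=1}^n\log\Big(1+3\sqrt n\,\frac{e_k(K)}s\Big).\label{eq:ent}
\end{align}
\end{lemma}

\begin{proof}
By the Jordan normal form, $A+K$ has an $n$-dimensional invariant subspace $E$ on which its eigenvalues are $\lm_1,\dots,\lm_n$. Take $J,P$ from (a) and put
\[
r=\max\{\|A\|,s/2\},\qquad S=r^{-1}PAJ,\qquad T=r^{-1}PKJ.
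\]
The matrix $S+T$ has the eigenvalues $\lm_j/r$. As $\log(s/r)\geq1-r/s\geq t/2$,
\begin{equation}\label{eq:detlow}
\log|\det(S+T)|\geq nt/2.
\end{equation}

For every $V:\C^n\to X$, the Hilbert--Schmidt norm of $PV$ is at most $\pi_2(P)\|V\|\leq\sqrt n\|V\|$. Hence its trace norm and singular values satisfy
\begin{equation}\label{eq:PV}
\|PV\|_1\leq n\|V\|,\qquad \mu_k(PV)\leq\sqrt{n/k}\,\|V\|.
\end{equation}
In particular $\|S\|_1\leq n$. Write $T=W|T|$ with $W$ unitary, let $\mu_k=\mu_k(T)$, and set $Y=(I+|T|)^{-1}(W^*S+|T|)$. The inequality $\log x\leq x-1$, applied to the singular values of $Y$, gives
\[
\log|\det Y|\leq\|Y\|_1-n\leq\sum_k\frac{\mu_k}{1+\mu_k}\leq\sum_k\log(1+\mu_k).
\]
Since $|\det(S+T)|=|\det Y|\prod_k(1+\mu_k)$, we infer from \eqref{eq:detlow} that
\begin{equation}\label{eq:basic}
nt\leq4\sum_{k=1}^n\log(1+\mu_k).
\end{equation}

Apply \eqref{eq:PV} to $V=KJ-R$ with $\operatorname{rank}R<k$. This yields $\mu_{2k}\leq\mu_{2k-1}\leq\sqrt{n/k}\,x_k(K)/r$, and \eqref{eq:weyl} follows because $r\geq s/2$.

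The image of the unit ball under $T$ contains a ball of radius $\mu_k$ in a subspace of complex dimension $k$. Comparing volumes in this subspace, we get $\mu_k\leq\sqrt2\,e_k(T)\leq\sqrt{2n}\,e_k(K)/r$. Now \eqref{eq:basic} implies \eqref{eq:ent}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Write $x_k=x_k(K)$. We may assume $0<\sum x_k^p<\infty$. In each case we bound $n=n(s)\geq1$ for fixed $s$ and then integrate over $s$.

\emph{The case $p>2$.} Fix $u\in(2,p)$ and put
\[
y_k=\frac{2x_k}{s-\|A\|},\qquad M=\sum_{k:\,y_k>1/32}y_k^u.
\]
By monotonicity, $y_k\leq\frac1{32}+(M/k)^{1/u}$. We use \eqref{eq:weyl}, $\log(1+x)\leq x$ and $\sum_{k\leq n}(n/k)^\gamma\leq n/(1-\gamma)$ for $0<\gamma<1$, and obtain
\[
n\leq8\sum_{k=1}^n\sqrt{\frac nk}\,y_k\leq\frac n2+\frac{8n}{1/2-1/u}\Big(\frac Mn\Big)^{1/u}.
\]
Thus $n(s)\leq CM$, and
\begin{align*}
\sum_{\lm\in\Lambda}\delta(\lm)^p&=p\int_0^\infty\sigma^{p-1}n(\|A\|+\sigma)\,\rd\sigma\\
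&\leq C\sum_kx_k^u\int_0^{64x_k}\sigma^{p-u-1}\,\rd\sigma\leq C\sum_kx_k^p.
\end{align*}

\emph{The case $p<2$.} Fix $0<v<p<u<2$ and put
\[
\psi(y)=\min\{y^u,y^v\},\quad y_k=\frac{2x_k}{s\sqrt t},\quad M=\sum_k\psi(y_k),\quad\theta=\frac{nt}M.
\]
Here $M<\infty$ since $\psi(y)\leq y^p$. From $k\psi(y_k)\leq M$ we get
\[
2\sqrt{\frac nk}\,\frac{x_k}s=\sqrt{\frac{\theta M}k}\,y_k\leq\sqrt\theta\,h\Big(\frac kM\Big),\qquad h(x)=\frac{\max\{x^{-1/u},x^{-1/v}\}}{\sqrt x}.
\]
The function $\log(1+h)$ is decreasing, and it is integrable on $(0,\infty)$ because $u<2$. If $\theta\geq1$, then $\log(1+\sqrt\theta h)\leq\sqrt\theta\log(1+h)$, so \eqref{eq:weyl} gives
\[
\theta M\leq8\sqrt\theta\,M\int_0^\infty\log(1+h(x))\,\rd x.
\]
Therefore $\theta\leq C$ in any case, that is,
\begin{equation}\label{eq:family}
n(s)\leq\frac Ct\sum_k\psi\Big(\frac{2x_k}{s\sqrt t}\Big).
\end{equation}

The left side of \eqref{eq:main} equals $\int_{\|A\|}^\infty w'(s)n(s)\,\rd s$ with $w(s)=s^pt^q$, and
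\[
w'(s)=s^{p-1}t^{q-1}\big(pt+q(1-t)\big)\leq qs^{p-1}t^{p/2}.
\]
We insert \eqref{eq:family} and substitute $\sigma=s\sqrt t=\sqrt{s(s-\|A\|)}$, for which $\rd s/(st)\leq2\,\rd\sigma/\sigma$. The result is at most
\[
C\sum_k\int_0^\infty\sigma^{p-1}\psi\Big(\frac{2x_k}\sigma\Big)\,\rd\sigma=C\Big(\frac1{p-v}+\frac1{u-p}\Big)\sum_k(2x_k)^p.\qedhere
\]
\end{proof}

At the exponent $2$ there is an exact counterpart of \cite[Theorem 1]{Boegli}. It applies in particular to nuclear perturbations.

\begin{theorem}\label{thm:dini}
Let $f:[0,\infty)\to(0,\infty)$ be non-increasing and integrable. Then, for all $X$, $A$ and $K$,
\begin{equation}\label{eq:dini}
\sum_{\lm\in\Lambda}\delta(\lm)^2f\Big(-\log\frac{\delta(\lm)}{|\lm|}\Big)\leq3\Big(f(0)+\int_0^\infty f(x)\,\rd x\Big)\pi_2(K)^2.
\end{equation}
\end{theorem}

\begin{proof}
Let $0<t\leq1$, and suppose that $\delta(\lm_j)\geq t|\lm_j|$, i.e.\ $\|A\|\leq(1-t)|\lm_j|$, for $j\leq n$. Choose $E$ as in the proof of Lemma \ref{lem} and put $\Sigma=(\sum_{j\leq n}|\lm_j|^2)^{1/2}$. By (a) and (b),
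\[
\Sigma\leq\pi_2((A+K)|_E)\leq\sqrt n\|A\|+\pi_2(K)\leq(1-t)\Sigma+\pi_2(K).
\]
Consequently
\begin{equation}\label{eq:sector}
\sum_{\lm\in\Lambda:\ \delta(\lm)\geq t|\lm|}|\lm|^2\leq t^{-2}\pi_2(K)^2,
\end{equation}
which has the same form as the sector bound of \cite{FLLS}.

Set $f(x)=f(0)$ for $x<0$ and integrate \eqref{eq:sector} over $(0,1)$ against $g(t)=tf(-\log(2t))$. This is B\"ogli's weight, with a shift that makes a regularisation of $f$ unnecessary. For $\tau=\delta(\lm)/|\lm|$, monotonicity gives
\[
\int_0^\tau g(t)\,\rd t\geq f(-\log\tau)\int_{\tau/2}^\tau t\,\rd t=\tfrac38\tau^2f(-\log\tau).
\]
On the other hand, $\int_0^1t^{-2}g(t)\,\rd t=f(0)\log2+\int_0^\infty f$. This proves \eqref{eq:dini}.
\end{proof}

Neither the exponents in Theorem \ref{thm:main} nor the condition on $f$ in Theorem~\ref{thm:dini} can be improved.

\begin{theorem}\label{thm:sharp}
Let $X=\ell^1$.
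\begin{enumerate}
\item[\rm(i)] Let $p>0$ and $0<q<\max\{p,1+p/2\}$, or let $p=q=2$. Then there are $A,K$ with $\|A\|=1$, $(a_k(K))\in\ell^p$ and $\sum_{\lm\in\Lambda}\delta(\lm)^q=\infty$.
\item[\rm(ii)] Let $f:[0,\infty)\to(0,\infty)$ be non-increasing and not integrable. Then there are $A$ with $\|A\|=1$ and a nuclear $K$ for which the left side of \eqref{eq:dini} is infinite.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:sharp} determine all pairs $(p,q)$ for which $(a_k(K))\in\ell^p$ implies $\sum\delta(\lm)^q<\infty$, and likewise for Weyl numbers. We do not determine the best constants, nor the best logarithmic weight under the sole assumption $(a_k(K))\in\ell^2$.
\end{rem}

The counterexamples use three tools.

\emph{Direct sums.} The operators with $(a_k(K))\in\ell^p$, those with $\|K\|_{p,\infty}<\infty$, and the nuclear operators form quasi-Banach ideals \cite{Koenig,Pietsch}. It therefore suffices to find finite-dimensional examples with $\|A\|=1$, eigenvalue sum at least $1$, and $K$ of arbitrarily small quasi-norm. If the quasi-norms decrease fast enough, the $\ell^1$-direct sum of such examples has $K$ in the ideal and an infinite eigenvalue sum.

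\emph{Perturbed shifts.} We use a vector-valued version of \cite[Example 5.2]{DHHK}. Let $Z$ be a finite-dimensional normed space and $F(z)=\sum_{j=1}^Mz^jC_j$, where $M\geq2$ and the $C_j$ are operators on $Z$. On $X=\ell^1_M(Z)$ define
\begin{equation}\label{eq:shift}
A\xi=(0,\xi_1,\dots,\xi_{M-1}),\qquad K\xi=\Big(\sum_jC_j\xi_j,0,\dots,0\Big).
\end{equation}
Then $\|A\|=1$, and $A+K$ is a block companion matrix, so $\det(I-z(A+K))=\det(I-F(z))$. By Jensen's formula, for $y\geq0$,
\begin{equation}\label{eq:jensen}
\cN(y):=\sum_{\lm\in\Lambda}(\log|\lm|-y)_+=\int_\T\log|\det(I-F(\e^{-y}\zeta))|\,\rd\zeta.
\end{equation}
The unit circle $\T$ always carries its normalised measure. As in Cartan's identity, we shall average over a unimodular factor, using
\begin{equation}\label{eq:cartan}
\int_\T\log|a-\omega b|\,\rd\omega=\log\max\{|a|,|b|\}.
\end{equation}
Since $\delta(\lm)\geq\log|\lm|$, H\"older's inequality gives
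\begin{equation}\label{eq:holder}
\sum_{\lm\in\Lambda}\delta(\lm)^q\geq\cN(0)^q(\dim X)^{1-q},\qquad q\geq1.
\end{equation}

\emph{Rudin--Shapiro polynomials.} For $m=1,2,4,\dots$ there are signs such that $Q_m(z)=\sum_{j=m}^{2m-1}\pm z^j$ satisfies $|Q_m|^2\leq2m$ on $\T$, see \cite{Rudin}. As $|Q_m|^2$ has mean $m$, we have $|Q_m|\geq\sqrt m/2$ on a set of measure at least $1/3$. Put
\[
G_m=2\e^3\omega_mm^{-1/2}Q_m,\qquad\omega_m\in\T.
\]
Then $\int_\T\log^+|G_m|\geq1$. By \eqref{eq:cartan} we can fix $\omega_m$ so that
\begin{equation}\label{eq:mahler}
\int_\T\log|1-G_m|\geq1.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}}]
(i) For $q<p$ take $A=I$ and $K=\operatorname{diag}(k^{-1/q})$.

Next let $q<1+p/2$; we may assume $q\geq1$. Use \eqref{eq:shift} with $Z=\C$, $F=G_m$ and $M=2m$. Then $K$ has rank one and norm $2\e^3m^{-1/2}$. By \eqref{eq:holder} and \eqref{eq:mahler}, $\sum\delta(\lm)^q\geq(2m)^{1-q}$. The $\ell^1$-sum of $\lceil(2m)^{q-1}\rceil$ copies has eigenvalue sum at least $1$, while $\sum a_k(K)^p=O(m^{q-1-p/2})\to0$.

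For $p=q=2$ we need many scales in a single rank one operator. Let $h\in\N$, and put $M_j=2^{h+j}$, $l_j=2^{h-j}$ for $1\leq j\leq h$. The polynomial
\[
P_j(z)=(1+z+\dots+z^{l_j-1})\,Q_{4^j}(z^{l_j})
\]
has coefficients $\pm1$ and exponents in $[M_j,2M_j)$. On the arc $|\arg z|\leq\pi/l_j$ of $\T$, the first factor has modulus at least $2l_j/\pi$, and $z^{l_j}$ runs once through $\T$. So $|P_j|\geq2^h/\pi$ on a set of measure at least $1/(3l_j)$. For $\eta\in\T^h$ let
\[
F(z)=9\cdot2^{-h}\sum_{j=1}^h\eta_jP_j(\e^{1/M_j}z).
\]
The ranges of exponents are disjoint, hence $\|K\|\leq9\e^22^{-h}$.

Fix $j$ and average \eqref{eq:jensen}, first over the $\eta_i$ with $i\neq j$ and then over $\eta_j$. By \eqref{eq:cartan} and $9/\pi>\e$,
\[
\int_{\T^h}\cN(1/M_j)\,\rd\eta\geq\int_\T\log^+|9\cdot2^{-h}P_j|\geq\frac1{3l_j}.
\]
Since $\cN$ is non-increasing,
\[
\sum_{\lm\in\Lambda}\delta(\lm)^2\geq\sum_{\lm\in\Lambda}\log^2|\lm|=2\int_0^\infty\cN(y)\,\rd y\geq\sum_{j=1}^h\frac{\cN(1/M_j)}{M_j}.
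\]
For some $\eta$ this is at least $h4^{-h}/3$. The $\ell^1$-sum of $\lceil3\cdot4^h/h\rceil$ copies then has eigenvalue sum at least $1$, and $\sum a_k(K)^2=O(1/h)\to0$.

(ii) The polynomial $1-G_m$ has fewer than $2m$ zeros. By \eqref{eq:mahler} their reciprocals $\lm$ satisfy $\sum\log^+|\lm|\geq1$. Those with $\log|\lm|\geq1/(4m)$ contribute at least $1/2$ to this sum, and they have $1-1/|\lm|\geq1/(8m)$. Thus each factor $1-G_m$ of $\det(I-F)$ adds at least
\begin{equation}\label{eq:factor}
\frac{f(\log(8m))}{8m}
\end{equation}
to the left side of \eqref{eq:dini}.

Let $h\in\N$, $N=2^{h+1}$ and $Z=\ell^1_N$. For $m=2,4,\dots,2^h$ let $T_m$ be the circulant matrix with entries $N^{-1}Q_m(\e^{2\pi\I(a-b)/N})$. In the Fourier basis $T_m$ is diagonal, with entries $\pm1$ at the frequencies in $[m,2m)$ and $0$ elsewhere. After replacing $T_m$ by $-T_m$ if necessary, at least $m/2$ of these entries equal $1$. For a power of two $H$ put
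\[
F=\sum_{m=2,4,\dots,2^h}G_{Hm}T_m.
\]
All entries of all coefficients $C_j$ have modulus at most $3\e^3H^{-1/2}/N$. As a matrix on $\ell^1$, the operator $K$ has at most $N$ non-zero rows. Its nuclear norm is therefore at most $3\e^3H^{-1/2}$, whatever $h$ is.

On the other hand, $\prod_m(1-G_{Hm})^{m/2}$ divides $\det(I-F)$. By \eqref{eq:factor}, the left side of \eqref{eq:dini} is at least
\[
\frac1{16H}\sum_{j=1}^hf\big(\log(8H)+j\log2\big),
\]
which tends to infinity with $h$. It remains to choose first $H$ and then $h$ large.
\end{proof}

We turn to Hansmann's question on entropy numbers.

\begin{theorem}\label{thm:entropy}
Let $q_*=2/(2-p)$ for $0<p<1$, and $q_*=p+1$ for $p\geq1$.
\begin{enumerate}
\item[\rm(i)] If $\|K\|_{p,\infty}<\infty$, then $\delta(\lm_n)=O(n^{-1/q_*})$.
\item[\rm(ii)] For $0<q<q_*$ there are $X,A,K$ with $\|A\|=1$, $\|K\|_{p,\infty}<\infty$ and $\sum_{\lm\in\Lambda}\delta(\lm)^q=\infty$.
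\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $p\geq1$ this is Hansmann's result \cite[Theorem 1]{H17} quoted above. For $p<1$ the function $\log(1+x^{-1/p})$ is integrable on $(0,\infty)$. So \eqref{eq:ent} gives $nt\leq C(\sqrt n\|K\|_{p,\infty}/s)^p$. Letting $s\nearrow|\lm_n|$, we obtain
\[
\delta(\lm_n)\leq C|\lm_n|^{1-p}\|K\|_{p,\infty}^p\,n^{-(2-p)/2}.
\]

(ii) Let $d=\lceil p/2\rceil$, let $L$ be a large integer and $N=L^d$. Below, $o(1)$ refers to $L\to\infty$ with $p$ fixed, uniformly in the other parameters.

\emph{Step 1: the operators.} Let $(u_a)_{0\leq a<L}$ be the standard basis of $\C^L$, and let $v_a=L^{-1/2}(\e^{2\pi\I ab/L})_b$ be the Fourier basis. On $\C^N=(\C^L)^{\otimes d}$ define
\[
U_a(u_b\otimes\xi)=\begin{cases}\xi\otimes v_a,&b=a,\\0,&b\neq a,\end{cases}\qquad U(z)=\sum_{a=0}^{L-1}z^aU_a.
\]
For $z\in\T$ the matrix $U(z)$ is unitary. (The matrix $U(1)$ is known as the Walsh-quantised baker's map, see e.g.\ \cite{NZ}.)

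Let $B_0$ be the unit ball of $\ell^\infty_N$, and let $B_{i+1}$ be the absolutely convex hull of $\bigcup_aU_aB_i$. Since
\[
U_{a_d}\cdots U_{a_1}\xi=\xi_{a_1\dots a_d}\,v_{a_1}\otimes\dots\otimes v_{a_d},
\]
$B_d$ is the absolutely convex hull of $N$ vectors $v$ whose entries all have modulus $N^{-1/2}$. The $U_a$ are Euclidean contractions, and $U(1)B_i\subset LB_{i+1}$. Hence, for $0\leq i\leq d$, the set $B_i$ is the unit ball of a norm $\|\cdot\|_{(i)}$ with
\begin{equation}\label{eq:equiv}
N^{-1/2}|\xi|\leq\|\xi\|_{(i)}\leq N|\xi|,
\end{equation}
where $|\xi|$ is the Euclidean norm.

\emph{Step 2: covering $B_d$.} We use Maurey's empirical method \cite{Pisier}. Each $\xi\in B_d$ is the mean of a random vector with values among the $4N$ points $\pm2v,\pm2\I v$. Consider the average of $k$ independent copies. By Hoeffding's inequality, each of its $2N$ real coordinates deviates from its mean by more than $\tau$ with probability at most $2\exp(-kN\tau^2/8)$. For $\tau^2=8\log(5N)/(kN)$ these probabilities add up to less than $1$. Therefore $B_d$ is covered by $(4N)^k$ translates of $\eps_kB_0$, where
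\[
\eps_k=4\sqrt{\frac{\log(5N)}{kN}}.
\]

\emph{Step 3: the norm.} We distribute this compactness evenly over the $d$ steps by taking geometric means, as in real interpolation. Put
\[
g(\xi)=\prod_{i=0}^{d-1}\|\xi\|_{(i)}^{1/d},\qquad \tilde g(\xi)=\prod_{i=1}^{d}\|\xi\|_{(i)}^{1/d}.
\]
Let $Z$ be $\C^N$ with unit ball $B=\operatorname{conv}\{g\leq1\}$, so that $\|\cdot\|_Z\leq g$. Let $\tilde B=\operatorname{conv}\{\tilde g\leq1\}$. From $\tilde g(U_a\xi)\leq g(\xi)$ and $B_d\subset N^{-1/2}B_0$ we get
\begin{equation}\label{eq:incl}
U_aB\subset\tilde B\subset L^{-1/2}B.
\end{equation}

If $\tilde g(\xi)=1$, then $N^{-3/2}\leq\|\xi\|_{(i)}\leq N^{3/2}$ by \eqref{eq:equiv}. Round these norms up to powers of two $t_i$. This shows that $\{\tilde g\leq1\}$ is contained in a union of $R=O(\log^dN)$ absolutely convex sets
\[
S_t=\bigcap_{i=1}^dt_iB_i,\qquad t_1\cdots t_d\leq2^d.
\]
Hence $\tilde B$ lies in their Minkowski sum. By Step 2, each $S_t$ splits into at most $(4N)^k$ pieces of $\|\cdot\|_{(0)}$-diameter at most $2t_d\eps_k$. For $\xi,\xi'$ in the same piece,
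\[
\|\xi-\xi'\|_Z^d\leq g(\xi-\xi')^d\leq2t_d\eps_k\prod_{i=1}^{d-1}(2t_i)\leq4^d\eps_k.
\]
So $(4N)^{kR}$ balls of $Z$ of radius $4R\eps_k^{1/d}$ cover $\tilde B$, for every $k\in\N$.

Let $\beta_k$ be the infimum of the radii for which $2^{k-1}$ balls of $Z$ cover $\tilde B$. Then
\[
\beta_k\leq L^{-1/2+o(1)}k^{-1/(2d)},\qquad\beta_k\leq3\cdot2^{-(k-1)/(2N)}.
\]
The first bound follows from the covering just found if $k\geq1+R\log_2(4N)$, and from \eqref{eq:incl} otherwise. The second is the standard volume bound for $B\supset\tilde B$. We use the first for $k\leq N\log^2L$ and the second for larger $k$. Since $p\leq2d$, this gives
\begin{equation}\label{eq:beta}
\sup_kk^{1/p}\beta_k\leq L^{d/p-1+o(1)}.
\end{equation}

\emph{Step 4: the eigenvalues.} We may assume $q>1$. For a power of two $m$ and $\omega\in\T$, use \eqref{eq:shift} with
\[
F(z)=\omega\,G_m(z)\,U(z^m),\qquad M=2Lm.
\]
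Each non-zero coefficient of $F$ is some $U_a$ times a scalar of modulus $2\e^3m^{-1/2}$. Thus $e_k(K)\leq2\e^3m^{-1/2}\beta_k$ by \eqref{eq:incl}. For $z\in\T$, all $N$ eigenvalues of $F(z)$ have modulus $|G_m(z)|$. By \eqref{eq:jensen} and \eqref{eq:cartan} we can therefore choose $\omega$ with $\cN(0)\geq N$. Now \eqref{eq:beta} and \eqref{eq:holder} yield
\begin{equation}\label{eq:two}
\|K\|_{p,\infty}^p\leq m^{-p/2}L^{d-p+o(1)},\qquad\sum_{\lm\in\Lambda}\delta(\lm)^q\geq L^d(2Lm)^{1-q}.
\end{equation}

If $p>1$, then $d<p$. Take $m=1$ and form the $\ell^\infty$-direct sum of $\nu=\lceil(2L)^{q-1}L^{-d}\rceil$ copies. Its eigenvalue sum is at least $1$. Products of coverings show that its perturbation $K'$ satisfies $e_{\nu(k-1)+1}(K')\leq e_k(K)$. As $q<p+1$, we conclude that
\[
\|K'\|_{p,\infty}^p\leq\nu\|K\|_{p,\infty}^p\leq L^{q-1-p+o(1)}+L^{d-p+o(1)}\to0.
\]

If $p\leq1$, then $d=1$ and $q<2/(2-p)\leq2$. Let $m$ be the largest power of two with $2m\leq L^{(2-q)/(q-1)}$. By \eqref{eq:two} the eigenvalue sum is at least $1$, and
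\[
\|K\|_{p,\infty}^p\leq L^{\gamma+o(1)},\qquad\gamma=1-p-\frac{p(2-q)}{2(q-1)}=\frac{q(2-p)-2}{2(q-1)}<0.
\]
In both cases the direct sum argument finishes the proof.
\end{proof}

If $K$ has finite rank, \eqref{eq:weyl} with $s\nearrow|\lm_n|$ gives $\delta(\lm_n)=O(n^{-1}\log n)$. Our last theorem shows that the logarithm is needed.

\begin{theorem}\label{thm:rankone}
Let $A$ be the right shift on $\ell^1$. There is an operator $K$ of rank one such that $\Lambda$ is infinite and
\[
\limsup_{n\to\infty}\frac{n\,\delta(\lm_n)}{\log n}>0.
\]
\end{theorem}

\begin{proof}
Let $m_j=2^{j!}$, $y_j=(\log m_j)/(8m_j)$ and
\[
F(z)=\sum_{j\geq1}m_j^{-1/4}Q_{m_j}(\e^{y_j}z)=\sum_{i\geq1}c_iz^i.
\]
Then $|c_i|\leq1$. For $\omega\in\T$ put $K\xi=(\omega\sum_ic_i\xi_i,0,0,\dots)$. For $|z|<1$ the vector $\xi(z)=(z^i)_{i\geq1}$ satisfies
\[
(I-z(A+K))\xi(z)=\big(z(1-\omega F(z)),0,0,\dots\big).
\]
By differentiation, a zero $z$ of $1-\omega F$ of order $k$ yields an eigenvalue $1/z$ of algebraic multiplicity at least $k$. Let $\cN_\omega(y)=\sum(-\log|z|-y)_+$, summed over these zeros. It equals the mean of $\log|1-\omega F|$ on the circle $|z|=\e^{-y}$.

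On $|z|=\e^{-y_j}$, the $j$-th term of $F$ has modulus at least $m_j^{1/4}/2$ on a set of measure $1/3$. All other terms together are bounded by $2m_{j-1}+o(1)=m_j^{o(1)}$ as $j\to\infty$. By \eqref{eq:cartan},
\[
\int_\T\cN_\omega(y_j)\,\rd\omega\geq\big(\tfrac1{12}-o(1)\big)\log m_j.
\]
Moreover $\cN_\omega(y_j)\leq\log(1+1/y_j)=O(\log m_j)$ for all $\omega$. The reverse Fatou lemma thus provides $\omega$ with $\limsup_j\cN_\omega(y_j)/\log m_j\geq1/12$.

On $|z|=\e^{-8y_j}$ we have
\[
|F|\leq2m_{j-1}+\frac{m_j^{-1}}{1-\e^{-8y_j}}=m_j^{o(1)},
\]
so $\cN_\omega(8y_j)=o(\log m_j)$. Since $\cN_\omega(y)-\cN_\omega(8y)\leq7y\,n(\e^y)$, it follows that $n(\e^{y_j})\geq m_j/16$ for infinitely many $j$. For these $j$ and $n=m_j/16$ we obtain $\delta(\lm_n)\geq y_j\geq(\log n)/(128n)$.
\end{proof}

\section{Examples}\label{sec:ex}
We list some perturbations to which Theorems \ref{thm:main} and \ref{thm:dini} apply. The bounded operator $A$ is arbitrary. For instance, it may be a non-reversible Markov operator that is unbounded on the corresponding $L^2$ space.

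\begin{prop}\label{prop:ex}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] Let $X=\ell^r(\Z^d)$, $1\leq r\leq\infty$, and let $K$ be multiplication by a complex-valued $V\in\ell^p(\Z^d)$, where $0<p<\infty$, $p\neq2$. Then the left side of \eqref{eq:main} is at most $C_p\|V\|_{\ell^p}^p$.
\item[\rm(ii)] Let $X=C[0,1]$, and let $K$ be an integral operator with continuous kernel $\kappa$. Then \eqref{eq:dini} holds with $\sup_x\int_0^1|\kappa(x,y)|^2\,\rd y$ in place of $\pi_2(K)^2$.
\item[\rm(iii)] If in addition $\kappa$ is H\"older continuous of order $\alpha\in(0,1]$ in $x$, uniformly in $y$, then $\sum_{\lm\in\Lambda}\delta(\lm)^q<\infty$ for all $q>1+1/(1+2\alpha)$.
\end{enumerate}
\end{prop}

\begin{rem}
With the same estimates for $K$, the bounds of \cite{DHHK,H16} give $\sum\delta(\lm)^q<\infty$ for $q>p+1$ in (i), for $q>3$ in (ii), and for $q>1+2/(1+2\alpha)$ in (iii).
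\end{rem}

\begin{proof}[Proof of Proposition {\rm\ref{prop:ex}}]
In (i), $a_k(K)$ is at most the $k$-th largest value of $|V|$.

In (ii), write $K=K_0\iota$, where $\iota:C[0,1]\to L^2(0,1)$ is the embedding. Then $\pi_2(\iota)=1$ and $\|K_0\|\leq\sup_x\|\kappa(x,\cdot)\|_{L^2}$.

In (iii), piecewise linear interpolation in $x$ gives $a_k(K_0)=O(k^{-\alpha})$. For a contraction $S:\ell^2\to C[0,1]$, the operator $\iota S$ has Hilbert--Schmidt norm at most $1$, so $a_k(\iota S)\leq k^{-1/2}$. Hence $x_{2k-1}(K)=O(k^{-\alpha-1/2})$, and Theorem \ref{thm:main} applies for every $p\in(2/(1+2\alpha),2)$.
\end{proof}

\end{document}
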